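\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\E}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\DeclareMathOperator{\Pic}{Pic}

\title[Families with no global minimal model]{Families of compact K\"ahler
manifolds with no global minimal model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
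\begin{abstract}
Hu--Liu proved that a smooth family of compact K\"ahler manifolds of
nonnegative Kodaira dimension has a relative minimal model locally over the
base. Their counterexample to the global statement needs a nonzero boundary.
We settle the case without boundary. Global minimal models exist for all
families with fibres of dimension $n$ and Kodaira dimension $\kappa\ge0$ if
and only if $n\le2$ or $\kappa=n$. In the other cases we construct
counterexamples with projective fibres over every base $S$ with
$H^1(S,\Z)\ne0$. It follows that equivariant minimal models need not exist
for infinite cyclic groups. In particular, there is a birational automorphism
of a smooth Calabi--Yau threefold which is regular on a smooth projective
model, although none of its nonzero powers is regular on a minimal model.
\end{abstract}
\maketitle

\section{Introduction}
Let $p\colon\X\to S$ be a proper holomorphic submersion onto a connected
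complex manifold, with connected K\"ahler fibres $X_s$. We call $p$ a
\emph{family}. Hu--Liu proved that the plurigenera of $X_s$ are constant, as
conjectured by Siu \cite[Theorem~1.1]{HL}. When the fibres have nonnegative
Kodaira dimension, they deduced that $\X$ has a canonical model over $S$, and
a good minimal model over a neighbourhood of each point
\cite[Theorem~1.3]{HL}. We ask whether there is a minimal model over all
of $S$.

Our main result is negative, so we use a generous definition. A \emph{minimal
model of $\X$ over $S$} is a normal complex space $\Y$ with canonical
singularities, proper over $S$ and bimeromorphic to $\X$ over $S$, such that
$K_\Y\cdot C\ge0$ for every compact curve $C$ in a fibre. We impose no
$\Q$-factoriality, K\"ahler or semiampleness condition, and
$\X\dashrightarrow\Y$ may extract divisors. Taking $S$ to be a point defines
the minimal models of any compact complex manifold.

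Let $\tau$ be an automorphism of a compact complex space $X$ and let
$\chi\colon\pi_1(S)\to\Z$ be a homomorphism. With $\widetilde S$ the universal
cover of $S$, put
$$
 \X_\chi=(X\times\widetilde S)/\pi_1(S),\qquad
 \gamma\cdot(x,z)=(\tau^{\chi(\gamma)}x,\gamma z).
$$
This is a holomorphic fibre bundle over $S$, the \emph{suspension} of $\tau$.

\begin{theorem}\label{main}
Let $n\ge3$ and $0\le\kappa<n$. There are a smooth projective variety $X$ of
dimension $n$ and Kodaira dimension $\kappa$, and an automorphism $\tau$ of
$X$, with the following property. For every connected complex manifold $S$ and
every nonzero $\chi\colon\pi_1(S)\to\Z$, the family $\X_\chi$ has no minimal
model over $S$.
\end{theorem}

The base can be an elliptic curve or an annulus, for example. A finite
surjective base change does not help, since it keeps $\chi$ nonzero. The range
of $(n,\kappa)$ is sharp.

\begin{corollary}\label{dichotomy}
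Let $n\ge1$ and $0\le\kappa\le n$. The following are equivalent.
\begin{enumerate}
\item Every family with fibres of dimension $n$ and Kodaira dimension
$\kappa$ has a minimal model over its base.
\item $n\le2$ or $\kappa=n$.
\end{enumerate}
\end{corollary}

The closest earlier result is \cite[Proposition~A.1]{HL}. There the fibre is
a Calabi--Yau threefold of Schoen \cite{Schoen}, and it is a pair
$(\X,\frac12\E)$ that has no good minimal model over the base. The underlying
family is already minimal, so the failure comes entirely from the boundary.
We take from that example the idea of suspending a nontorsion translation,
and Section~\ref{survival} adapts its proof. The new ingredient is a
construction in which the divisor to be contracted lies in the negative part
of the canonical class itself.

The scope of this note is narrower than that of \cite{HL}. It decides the
global question for minimal models, and it does not strengthen the invariance
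theorem.

\smallskip
\noindent\textbf{Automorphisms.}\enspace
The minimal model program can be run equivariantly for a finite group
\cite[\S2.2]{KM98}. For infinite groups, Zhang constructed equivariant models
under strong dynamical hypotheses \cite{Zhang}. Lesieutre found a non-uniruled
terminal threefold with infinitely many $K$-negative extremal rays \cite{Les},
which shows that the finiteness used for finite groups is not available in
general. Our examples show that the equivariant model itself may not exist.

\begin{theorem}\label{equivariant}
For $(X,\tau)$ as in Theorem~\ref{main}, no nonzero power of $\tau$ induces an
automorphism of a minimal model of $X$. If $n=3$, then $X$ has a smooth
projective minimal model, and there is a prime divisor $E$ on $X$ such that
\begin{enumerate}
\item $E$ is contracted on every minimal model of $X$;
\item $E$ is not contracted on any normal compact complex space bimeromorphic
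to $X$ on which a nonzero power of $\tau$ induces an automorphism.
\end{enumerate}
\end{theorem}

Part (2) puts no condition on the singularities. For $n=3$ and $\kappa=0$,
the minimal model is a small resolution of the Weierstrass threefold
$$
 y^2=x^3+gx+f^6
$$
over $\PP^1\times\PP^1$, where $f$ and $g$ have bidegrees $(2,2)$ and $(8,8)$.
The map $\tau$ is translation by the section $(x,y)=(0,f^3)$.

Compact K\"ahler manifolds of nonnegative Kodaira dimension have good minimal
models \cite[Corollary~1.2]{HW}. Without the K\"ahler condition, Wilson showed
that the canonical ring need not be finitely generated \cite{Wilson}. Our
suspensions give manifolds for which even nonnegativity on curves cannot be
achieved.

\begin{corollary}\label{compact}
For $d\ge4$ and $0\le\kappa<d$, there is a compact complex manifold of
dimension $d$ and Kodaira dimension $\kappa$ such that every bimeromorphic
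compact model with canonical singularities contains a $K$-negative curve.
\end{corollary}

\smallskip
\noindent\textbf{Sketch of proof.}\enspace
Let $R\to\PP^1$ be a rational elliptic surface with a section of infinite
order, and pull it back along a pencil $B\dashrightarrow\PP^1$ on a surface.
The result is a hypersurface $V\subset B\times R$. Translation by the section
is an automorphism of $R$, hence of $V$. Over a base point of the pencil, $V$
contains a divisor $E\simeq R$.

For a general pencil $K_V$ is pulled back from $B$, so $E$ need not be
contracted. This happens for Schoen's threefold, and it is the reason for the
boundary in \cite{HL}. We instead choose $R$ with a fibre of type
$\mathrm{III}^*$, and a pencil whose corresponding member has multiplicity
four. The singular fibre disappears in the pullback. As a result $E$ has
discrepancy three over a minimal model (Proposition~\ref{discrepancy}), and
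every minimal model contracts it (Lemma~\ref{must}).

On the other hand, the suspension $\E$ of $E$ is an elliptic fibration over
$S\times\PP^1$ with no multisection (Lemma~\ref{multisection}). A
bimeromorphic map over $S$ is therefore holomorphic and immersive along a
general elliptic fibre. If it contracted $\E$, that fibre would be an
unramified cover of $\PP^1$ (Proposition~\ref{cannot}). Products with curves
give the examples of higher dimension.

\section{Construction of the threefolds}\label{construction}
Complex spaces are reduced, Hausdorff and second countable. A prime divisor is
\emph{contracted} on a bimeromorphic model if its strict transform on a common
resolution is exceptional over that model. We write line bundles additively.

\subsection*{The elliptic surface}
Let $\pi\colon R\to\PP^1$ be the smooth projective relatively minimal elliptic
surface with generic fibre
\begin{equation}\label{surface}
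 \eta^2=\xi^3+t\xi+1 ,
\end{equation}
where $t=t_1/t_0$ is the affine coordinate. Let $P$ be the section
$(\xi,\eta)=(0,1)$. Since the relatively minimal model is unique, translation
by $P$ extends to an automorphism $\tau_R$ of $R$ over $\PP^1$. Put
$R^\circ=\pi^{-1}(\C)$.

\begin{lemma}\label{elliptic}
The surface $R$ is rational, $R^\circ$ is the Weierstrass fibration
\eqref{surface} over $\C$, and $P$ has infinite order.
\end{lemma}
\begin{proof}
Solving \eqref{surface} for $t$ gives $\C(R)=\C(\xi,\eta)$. A Weierstrass
fibration over a smooth base is smooth along its zero section. At a singular
point of the affine surface \eqref{surface}, the derivatives in $t$ and $\eta$
would give $\xi=\eta=0$, and this does not satisfy the equation. Thus the
Weierstrass fibration over $\C$ has smooth total space. Its fibres are
irreducible, so it equals $R^\circ$.

The fibre at $t=1$ is the elliptic curve $\eta^2=\xi^3+\xi+1$ over $\Q$, on
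which $2P=(\frac14,-\frac98)$. By the Nagell--Lutz theorem, its nonzero
rational torsion points have integral coordinates
\cite[Corollary~VIII.7.2]{Sil}. So $P$ is not torsion.
\end{proof}

\subsection*{The minimal model}
Let $B=\PP^1\times\PP^1$. For $\kappa=0,1,2$, let $L$ be the line bundle of
bidegree $(2,2)$, $(2,3)$, $(3,3)$ respectively. Then $K_B+L$ is globally
generated and has Iitaka dimension $\kappa$. Choose
$$
 f\in H^0(B,L),\qquad g\in H^0(B,4L)
$$
with smooth zero divisors meeting transversely. Their intersection $\Sigma$
consists of $4L^2>0$ points. The regular function $g/f^4$ on $\{f\ne0\}$ has
finitely many critical values. After multiplying $g$ by a general constant, we
may assume that none of them is a root of $4t^3+27$.

Let $\overline Y\to B$ be the Weierstrass fibration
\begin{equation}\label{threefold}
 y^2=x^3+gx+f^6 ,
\end{equation}
where $x$ and $y$ are fibre coordinates on $2L$ and $3L$. It is a hypersurface
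in a $\PP^2$-bundle over $B$. By adjunction, $K_{\overline Y}$ is the pullback
of $K_B+L$. Let $Y\to\overline Y$ be the blowup of the section
$\{x=0,\ y=f^3\}$.

\begin{proposition}\label{minimal}
The threefold $Y$ is smooth and projective, and $K_Y$ is the pullback of
$K_B+L$. In particular $K_Y$ is globally generated and $\kappa(Y)=\kappa$.
\end{proposition}
\begin{proof}
The singular fibres of $\overline Y\to B$ lie over $4g^3+27f^{12}=0$. At a
point of this curve outside $\Sigma$ we have $f\ne0$. The substitution
\begin{equation}\label{substitution}
 t=g/f^4,\qquad x=f^2\xi,\qquad y=f^3\eta
\end{equation}
identifies $\overline Y$ over $\{f\ne0\}$ with the pullback of $R^\circ$. By
our choice of $g$, the map $t$ is a submersion at the point in question. Hence
$\overline Y$ is smooth over $B\setminus\Sigma$.

Let $b\in\Sigma$ and trivialize $L$ near $b$. Then $f,g$ are local coordinates
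on $B$. The fibre over $b$ is a cuspidal cubic, and only its cusp can be
singular on $\overline Y$. With $u=y-f^3$ and $w=g+x^2$, equation
\eqref{threefold} becomes
$$
 xw=u(u+2f^3),
$$
and we blow up the ideal $(x,u)$. On the chart $u=xa$ the blowup is the graph
$w=a(xa+2f^3)$. On the chart $x=ua'$ it is the graph $u=a'w-2f^3$. Both charts
are smooth, and the fibre over the cusp is $\PP^1$. Away from these cusps the
section is a Cartier divisor. So $Y\to\overline Y$ is a small resolution, and
$K_Y$ is the pullback of $K_{\overline Y}$.
\end{proof}

\subsection*{The equivariant model}
Consider the hypersurface
$$
 V=\{g\,t_0=f^4\,t_1\}\subset B\times R .
$$
It is preserved by $\mathrm{id}\times\tau_R$. Its fibre over a point of
$B\setminus\Sigma$ is a fibre of $\pi$, and its fibre over a point of $\Sigma$
is $R$. Every component of $V$ has dimension three and therefore dominates
$B$. The generic fibre is integral, so $V$ is integral. By
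\eqref{substitution}, it is birational to $Y$ over $B$.

Functorial resolution \cite[Theorem~3.36]{Kol07} gives a smooth projective
$X\to V$ which is an isomorphism over the smooth locus and to which
$\mathrm{id}\times\tau_R$ lifts. Call the lift $\tau$. Fix $b\in\Sigma$ and put
$E=\{b\}\times R\subset V$. Near $\{b\}\times R^\circ$, the hypersurface $V$
is the graph $g=tf^4$. Thus
\begin{equation}\label{chart}
 (f,\mathrm{pr}_R)\colon\ (V,\ \{b\}\times R^\circ)\longrightarrow
 (\C\times R^\circ,\ \{0\}\times R^\circ)
\end{equation}
is an isomorphism between neighbourhoods of the indicated subsets. In
particular $V$ is smooth there. We also write $E$ for the strict transform
on $X$.

\begin{proposition}\label{discrepancy}
The divisor $E$ has discrepancy $3$ over $Y$.
\end{proposition}
\begin{proof}
The centre of $E$ on $Y$ lies over $b$. By Proposition~\ref{minimal} and
adjunction, the form $df\wedge dg\wedge dx/y$ generates $K_Y$ over a
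neighbourhood of $b$. Under \eqref{substitution} it becomes
$$
 df\wedge f^4dt\wedge\frac{f^2\,d\xi}{f^3\eta}
 =f^3\,df\wedge dt\wedge\frac{d\xi}{\eta}.
$$
By \eqref{chart}, the functions $f,t,\xi$ are coordinates at a general point
of $E=\{f=0\}$, and $\eta$ is a unit there. So the form vanishes to order $3$
along $E$.
\end{proof}

\section{A divisor on every model of the suspension}\label{survival}
In this section $X$ is the threefold just constructed. Fix $S$ and
$\chi\ne0$, and write $\X=\X_\chi$. Let $\V$ and $\E\subset\V$ be the
suspensions of $V$ and $E\simeq R$. Then $\X\to\V$ is a proper modification,
and $\E$ is a connected manifold with a proper surjective map
$$
 q\colon\E\longrightarrow S\times\PP^1
$$
whose fibres are fibres of $\pi$. As before, $\E$ also denotes its strict
transforms.

\begin{lemma}\label{must}
The divisor $\E$ is contracted on every minimal model $\Y$ of $\X$ over $S$.
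\end{lemma}
\begin{proof}
We may replace $S$ by a small ball, so that $\X=X\times S$ and a multiple of
$K_\Y$ is Cartier. Take a common resolution $\W$ of $\X$, $\Y$ and
$Y\times S$, with maps $\alpha\colon\W\to\Y$ and $\beta\colon\W\to Y\times S$.
By Hironaka's Chow lemma we may take $\beta$ projective, after shrinking the
ball. Write
$$
 K_\W=\alpha^*K_\Y+A,\qquad K_\W=\beta^*K_{Y\times S}+J .
$$
Here $A\ge0$ is $\alpha$-exceptional, because $\Y$ has canonical
singularities, and $J$ is $\beta$-exceptional. A curve $C$ contracted by
$\beta$ lies over a point of $S$, so
$$
 (J-A)\cdot C=\alpha^*K_\Y\cdot C\ge0 .
$$
Also $\beta_*(A-J)=\beta_*A\ge0$. The negativity lemma says that a divisor
which is nonpositive on the contracted curves and has effective pushforward is
effective (\cite[Lemma~3.39]{KM98}, and \cite[Lemma~1.3]{Wang} for complex
spaces). Hence $A\ge J$. By Proposition~\ref{discrepancy}, $\E$ has
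coefficient $3$ in $J$. So $\E$ is a component of $A$, and it is
$\alpha$-exceptional.
\end{proof}

The next lemma is the only place where $\chi\ne0$ is used. The argument comes
from the proof of \cite[Proposition~A.1]{HL}.

\begin{lemma}\label{multisection}
If $H\subsetneq\E$ is a closed analytic subset, then $q(H)$ is a nowhere dense
closed analytic subset of $S\times\PP^1$.
\end{lemma}
\begin{proof}
The image is closed and analytic since $q$ is proper. Suppose that it is all
of $S\times\PP^1$. By Baire's theorem, one of the countably many components
of $H$ is surjective, and we replace $H$ by that component. It is a
hypersurface. Some smooth fibre of $q$ is not contained in $H$, and this fibre
meets $H$. Hence $\cO_\E(H)$ has degree $d>0$ on the fibres of $q$.

Let $M$ be the restriction of $\cO_\E(H)$ to a fibre $R$ of $\E\to S$. Its
Chern class is invariant under monodromy, hence under $\tau_R^k$ for some
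$k\ne0$. Since $R$ is rational, $c_1\colon\Pic(R)\to H^2(R,\Z)$ is injective.
Thus $(\tau_R^k)^*M\simeq M$. On the generic fibre of $\pi$, the degree-zero
bundle $(\tau_R^k)^*M-M$ corresponds to the point $-dkP$. So $dkP=0$, which
contradicts Lemma~\ref{elliptic}.
\end{proof}

\begin{proposition}\label{cannot}
Let $\Y$ be any normal complex space, proper over $S$ and bimeromorphic to
$\X$ over $S$. Then $\E$ is not contracted on $\Y$.
\end{proposition}
\begin{proof}
Let $\Gamma\subset\V\times_S\Y$ be the graph of the bimeromorphic map
$\phi\colon\V\dashrightarrow\Y$. The points of $\V$ over which $\Gamma$ has a
positive-dimensional fibre form a closed analytic subset $I$ of codimension
at least two. The map $\phi$ is holomorphic at the smooth points of
$\V\setminus I$. Apply Lemma~\ref{multisection} to $I\cap\E$. We get a dense
open set $\Omega\subset S\times\C$ such that each fibre $F$ of $q$ over
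$\Omega$ is a smooth elliptic curve disjoint from $I$. By \eqref{chart}, $\V$
is smooth along $F$. So $\phi$ is holomorphic near $F$.

We first show that $\phi|_F$ is not constant. Otherwise $\phi$ sends a
neighbourhood of $F$ into a Stein open subset of $\Y$. By \eqref{chart} and
the properness of $q$, this neighbourhood contains an open set which is a
union of compact curves $\{c\}\times F'$, with $c\in\C$ small and $F'$ a fibre
of $q$ near $F$. All these curves map to points. This is impossible for a
bimeromorphic map.

Next we show that $\phi|_F$ is an immersion for general $F$. Let
$\E'\subset\Gamma$ be the strict transform of $\E$. The projection
$v\colon\E'\to\E$ is a proper modification, and it is an isomorphism over
$q^{-1}(\Omega)$. Let $H'\subset\E'$ be the support of the sheaf of relative
differentials of $\E'\to\Y\times\PP^1$. It is a closed analytic subset. Since
$\Y\times\PP^1$ maps to $S\times\PP^1$, a point of $F$ lies in $v(H')$ exactly
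when $\phi|_F$ is not an immersion there. By the previous paragraph
$H'\ne\E'$, so $v(H')$ has smaller dimension than $\E$. By
Lemma~\ref{multisection}, we can choose $(s,t)\in\Omega$ outside $q(v(H'))$.
For the fibre $F$ over this point, $\phi|_F$ is an immersion.

Now suppose that $\E$ is contracted. Then $\phi|_\E$ has rank less than
$\dim\E$ wherever it is holomorphic, ranks being computed in local embeddings
of $\Y$. It commutes with the submersion $\E\to S$. So its restriction to the
fibre $R$ over $s$ has rank at most one. Let $R'$ be a resolution of the
component of $v^{-1}(R)$ which dominates $R$, chosen so that $R'\to R$ is an
isomorphism near $F$. Then $R'$ is a smooth rational surface, and its image in
$\Y$ is a compact curve. The normalization of that curve is $\PP^1$. Hence
$\phi|_F$ factors as
$$
 F\longrightarrow\PP^1\longrightarrow\Y .
$$
The first map is ramified by the Hurwitz formula. This contradicts the choice
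of $F$.
\end{proof}

\section{Global and equivariant minimal models}\label{proofs}
To pass to higher dimensions we use a standard extension property.

\begin{lemma}\label{extend}
Let $\Y$ be a normal complex space with canonical singularities, and let $T$
be a product of smooth projective curves of positive genus. Every meromorphic
map $\Y\dashrightarrow T$ is holomorphic.
\end{lemma}
\begin{proof}
Embed $T$ in an abelian variety $A$, and take a resolution
$\alpha\colon\W\to\Y$ on which the map is holomorphic. Canonical singularities
are rational (\cite[Theorem~5.22]{KM98}, and \cite{Fuj} for complex spaces),
so $R^1\alpha_*\cO_\W=0$. The exponential sequence gives $R^1\alpha_*\Z=0$.
Thus each fibre of $\alpha$ is compact and connected and has trivial first
integral cohomology. Its map to $A$ lifts to the universal cover, and is
therefore constant. Since $\Y$ is normal, $\W\to T$ descends to $\Y$.
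\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $n=3$, take $(X,\tau)$ from Section~\ref{construction}. It has Kodaira
dimension $\kappa$ by Proposition~\ref{minimal}. Lemma~\ref{must} and
Proposition~\ref{cannot} together exclude a minimal model of $\X_\chi$.

For $n>3$, write $\kappa=\kappa_1+\kappa_2$ with $0\le\kappa_1\le2$ and
$0\le\kappa_2\le n-3$. Let $(X_1,\tau_1)$ be the threefold example of Kodaira
dimension $\kappa_1$. Let $T$ be a product of $\kappa_2$ curves of genus two
and $n-3-\kappa_2$ elliptic curves. Put $X=X_1\times T$ and
$\tau=\tau_1\times\mathrm{id}$. Then $\X_\chi$ is also the suspension of
$\tau_1$ over $S\times T$, for the pullback of $\chi$, which is nonzero.
Suppose that $\Y$ is a minimal model of $\X_\chi$ over $S$. By
Lemma~\ref{extend}, $\Y$ maps holomorphically to $S\times T$. This map is
proper, and its fibres lie in fibres over $S$. So $\Y$ is a minimal model over
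$S\times T$, contrary to the case $n=3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dichotomy}]
Theorem~\ref{main} shows that (1) implies (2). For the converse, let
$\X\to S$ be a family. If $n=1$, it is its own minimal model.

Suppose that $\kappa=n$. By \cite[Theorem~1.3]{HL}, there is a relative
canonical model $\cZ$ over $S$. Moreover, over a neighbourhood $U$ of each
point there is a $K$-negative bimeromorphic contraction
$\X_U\dashrightarrow\Y_U$, where $K_{\Y_U/U}$ is relatively semiample and
defines the map $\Y_U\to\cZ_U$. Since $\X_U$ is smooth, $K$-negativity implies
that $\Y_U$ has canonical singularities. Since $\kappa=n$, the map
$\Y_U\to\cZ_U$ is bimeromorphic, and hence crepant. So $\cZ$ has canonical
singularities and relatively ample canonical class. It is a minimal model in
our sense.

The case $n=2$ rests on the classical uniqueness of the minimal model of a
surface with $\kappa\ge0$. Let $h_s\colon X_s\to Y_s$ be the morphism to that
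model. We have $(h_s)_*\cO=\cO$ and $R^1(h_s)_*\cO=0$. By
\cite[Proposition~11.4]{KM92}, $h_s$ therefore extends over a neighbourhood
$U$ of $s$ to a morphism $h\colon\X_U\to\Y_U$, with $\Y_U$ proper and flat
over $U$. After shrinking $U$, the fibres of $\Y_U$ are smooth and K\"ahler,
and each $h_{s'}$ has degree one. A multiple of $K_{Y_s}$ is globally
generated, and its sections extend by \cite[Theorem~1.1]{HL}. Shrinking again,
we find that every $K_{Y_{s'}}$ is nef. Thus each $h_{s'}$ is the morphism to
the minimal model of $X_{s'}$, and the fibres of $h$ are independent of all
choices. Since $h_*\cO_{\X_U}=\cO_{\Y_U}$, the spaces $\Y_U$ glue over $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equivariant}]
Let $Z$ be a normal compact complex space bimeromorphic to $X$ on which
$\tau^k$ induces an automorphism, where $k\ne0$. Take $S=\C^*$ and let $\chi$
have image $k\Z$. Then $\pi_1(S)$ acts on $Z\times\widetilde S$, and the
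quotient $\cZ$ is bimeromorphic to $\X_\chi$ over $S$. If $Z$ were a minimal
model of $X$, then $\cZ$ would be a minimal model over $S$. This is excluded
by Theorem~\ref{main}.

Let $n=3$. The smooth projective minimal model is the threefold $Y$ of
Proposition~\ref{minimal}. Part (1) is the argument of Lemma~\ref{must} with
$S$ a point. If $E$ were contracted on $Z$, then $\E$ would be contracted on
$\cZ$. So Proposition~\ref{cannot} gives (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{compact}]
Let $S$ be a smooth projective curve of positive genus, let $\chi\ne0$, and
take $(X,\tau)$ of dimension $d-1$ as above. By Proposition~\ref{minimal},
every $m$-canonical form on $Y$ is, locally over $B$, the product of a form on
$B$ and $(dx/y)^m$. Such forms are invariant under translation. So $\tau$ acts
trivially on $H^0(X,mK_X)$, and
$$
 H^0(\X_\chi,mK_{\X_\chi})=H^0(X,mK_X)\otimes H^0(S,mK_S).
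$$
Hence $\kappa(\X_\chi)=\kappa(X)+\kappa(S)$, and this takes every value from
$0$ to $d-1$. By Lemma~\ref{extend}, a compact model of $\X_\chi$ with
canonical singularities maps holomorphically to $S$. By Theorem~\ref{main},
one of its fibres contains a $K$-negative curve.
\end{proof}

\end{document}
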